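\documentclass[letterpaper,12pt]{amsart}
\title[Disentangling by Inclusion--Exclusion]{The Disentangling Number by Inclusion--Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\calt}{\mathcal{T}}

\begin{document}

\begin{abstract}
We prove Sullivant's logarithmic bound on the disentangling number of
multisets of leaf labeled trees with a single application of
inclusion--exclusion. A separate short argument then determines the number
exactly: $D(r) = 3(\lfloor \log_2 r \rfloor + 1)$ for all $r \geq 2$.
\end{abstract}

\maketitle

Write $\calt_X$ for the set of trivalent trees whose leaves are labeled by a
finite set $X$. If $T \in \calt_X$ and $K \subseteq X$, the restriction $T|_K$
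is the subtree spanned by $K$, with its vertices of degree two suppressed. When
$\#K = 4$, a tree $q \in \calt_K$ is called a \emph{quartet}, and $T$
\emph{displays} $q$ if $T|_K = q$. Lists of trees are unordered and may have
repeated entries, which are always counted with multiplicity. The restriction
$S|_K$ of a list $S$ is taken entry by entry.

\begin{defn}
A set $K \subseteq X$ \emph{disentangles} two lists $S_1, S_2$ of trees in
$\calt_X$ if $S_1|_K \neq S_2|_K$. The \emph{disentangling number} $D(r)$ is
the least $d$ such that, for every $X$, any two distinct lists of $r$ trees in
$\calt_X$ are disentangled by a set of at most $d$ leaves. Using rooted binary
trees instead gives the \emph{rooted disentangling number} $RD(r)$.
\end{defn}

These numbers reduce identifiability questions for phylogenetic mixture models
to trees with few leaves \cite{Allman2011, Long2015}. It is classical that
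$D(1) = 4$. Matsen, Mossel, and Steel \cite{Matsen2008} showed that $D(2) = 6$,
and Long and Sullivant \cite{Long2015} that $D(3) = 6$. For general $r$,
Humphries \cite{Humphries2008} found the lower bound
$3(\lfloor \log_2 r \rfloor + 1)$, and Sullivant came within one of it.

\begin{thm}[Sullivant \cite{Sullivant2012}] \label{thm:main}
$D(r) \leq 3(\lfloor \log_2 r \rfloor + 1) + 1$.
\end{thm}

The original proof encodes lists as contingency tables and invokes Kahle's
theorem \cite{Kahle2010} on kernels of marginal maps. The closest earlier work
is the elementary proof in \cite[Theorem 3.5]{Long2015}, an induction on $r$.
There both lists are partitioned according to a rooted triple, a pair of parts
of at most half the length is disentangled recursively, and the result is
lifted back to the whole lists. (To be sure that the two parts differ, one
should first cancel common trees.)

The proof below needs no induction, cancellation, or case distinction. We take
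a minimal set of quartets that tells the lists apart, and observe that each of
its subsets is realized by a different tree. This use of inclusion--exclusion
is an old device: compare the edge reconstruction arguments of Lov\'asz
\cite{Lovasz1972} and M\"uller \cite{Muller1977}, and the Frankl--Pach bound on
the support of a null design \cite{Frankl1983}.

Like both earlier proofs, ours uses the textbook fact that rooted triples
determine a rooted tree \cite[Theorem 6.4.1]{Semple2003}. In unrooted terms:
\begin{itemize}
\item[$(*)$] For any $\rho \in X$, two trees in $\calt_X$ that agree on every
four-element set containing $\rho$ are equal.
\end{itemize}
Indeed, when a tree is rooted at $\rho$, a leaf $c$ descends from the last
common ancestor of two other leaves $a, b$ exactly when the quartet $ab|c\rho$
is not displayed. This recovers the set of leaves below each vertex, and hence
the tree.

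\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S_1 \neq S_2$ be lists of $r$ trees, and fix a leaf $\rho$. For a set $A$
of quartets containing $\rho$, put
$$
f(A) = \#\{T \in S_1 : T \text{ displays all of } A\}
     - \#\{T \in S_2 : T \text{ displays all of } A\}.
$$
Some tree has different multiplicities in the two lists, and by $(*)$, $f$ is
nonzero on the set of its quartets containing $\rho$. So there is an
inclusion-minimal set $M$ with $f(M) \neq 0$. Let $K$ consist of $\rho$ and the
leaves of the quartets in $M$. Then $\#K \leq 3\,\#M + 1$, and $K$ disentangles
the lists, because the two counts in $f(M)$ can be read from $S_1|_K$ and
$S_2|_K$.

Given $A \subseteq M$, count the trees that display all of $A$ and none of
$M \setminus A$. By inclusion--exclusion and the minimality of $M$, the count
in $S_1$ minus the count in $S_2$ is
$$
\sum_{A \subseteq B \subseteq M} (-1)^{\#(B \setminus A)} f(B)
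 = \pm f(M) \neq 0.
$$
Thus each $A \subseteq M$ has such a tree, and different sets $A$ have
different trees. There are only $2r$ trees, so $2^{\#M} \leq 2r$, that is,
$\#M \leq \lfloor \log_2 r \rfloor + 1$.
\end{proof}

\begin{rmk}
The leaf $\rho$ was arbitrary, and only the total length of the lists was used.
Hence any two distinct lists with fewer than $2^{j+1}$ trees between them are
disentangled by a prescribed leaf together with at most $3j$ others. (If their
lengths differ, then $M$ is empty and $K = \{\rho\}$.)
\end{rmk}

With Theorem \ref{thm:main} proved, we turn to exact values. The rooted formula
below is from \cite{Sullivant2012}. The unrooted one appears to be new for
$r \geq 4$.

\begin{thm} \label{thm:exact}
Let $k = \lfloor \log_2 r \rfloor + 1$. Then $RD(r) = 3k$ for all $r \geq 1$,
and $D(r) = 3k$ for all $r \geq 2$.
\end{thm}

\begin{proof}[Proof that $RD(r) \leq 3k$]
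Attaching a new leaf $\rho$ to the root identifies the rooted binary trees on
$X$ with $\calt_{X \cup \{\rho\}}$, and turns restriction to $K$ into
restriction to $K \cup \{\rho\}$. Since $2r < 2^{k+1}$, the Remark applies with
$j = k$.
\end{proof}

To save one leaf in the unrooted case, we combine the freedom to choose $\rho$
with the idea, used in \cite{Long2015}, of grouping trees by their
restrictions. Suppose that $S_1$ and $S_2$ have no tree in common, and merge
them into one list $F$. Each $K \subseteq X$ partitions $F$ into
\emph{$K$-classes}, two entries lying in the same class when they agree on $K$.

\begin{lemma} \label{lem:class}
Let $G$ be a nonempty sublist of $F$ with $\#G < 2^{j+1}$, and let
$\rho \in X$. There is a set $L$ of at most $3j$ leaves such that $K \cup L$
disentangles $S_1$ and $S_2$ whenever $\rho \in K$ and $G$ is a $K$-class.
\end{lemma}

\begin{proof}
Let $G_i$ be the part of $G$ coming from $S_i$. These two lists share no tree
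and are not both empty, so they differ. By the Remark, they are disentangled by
$\{\rho\} \cup L$ for some $L$ with $\#L \leq 3j$, and hence by $K \cup L$
whenever $\rho \in K$. If $G$ is the $K$-class of $T$, then $G_i|_{K \cup L}$
consists of the entries of $S_i|_{K \cup L}$ that agree with $T$ on $K$.
Therefore $S_1|_{K \cup L} \neq S_2|_{K \cup L}$.
\end{proof}

\begin{proof}[Proof that $D(r) \leq 3k$ for $r \geq 2$]
Here $k \geq 2$. Suppose that no set of at most $3k$ leaves disentangles the
distinct lists $S_1, S_2$ of length $r$. After restricting to a smallest
disentangling set, we may assume that $\#X > 3k$ and that $X$ is the only
disentangling set. Now cancel common trees. This does not change the
disentangling sets, and leaves two nonempty lists with $\#F < 2^{k+1}$.

Take $T \in S_1$ and $T' \in S_2$. They differ on a four-element set $Q_1$.
Enlarge it to a six-element set $W = Q_1 \cup \{y,z\}$. Applying $(*)$ on
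$Q_1 \cup \{y\}$ with $\rho = y$, and on $Q_1 \cup \{z\}$ with $\rho = z$,
gives two further four-element sets $Q_2, Q_3 \subseteq W$ on which $T$ and
$T'$ differ. The three sets are distinct. For each $i$, the $Q_i$-classes of
$T$ and $T'$ are disjoint, so one of them has fewer than $2^k$ entries. By the
pigeonhole principle and symmetry, we may assume that the class of $T$ has
fewer than $2^k$ entries for two of the three sets, say $Q$ and $Q'$.

Every $W$-class has at least $2^{k-1}$ entries, since otherwise Lemma
\ref{lem:class} with $j = k-2$ would give a disentangling set of size at most
$6 + 3(k-2) = 3k$. The $Q$-class and the $Q'$-class of $T$ are unions of
$W$-classes, and each is too small to contain two. So both equal the $W$-class
$G$ of $T$, and $\#G < 2^k$.

The sets $Q, Q' \subseteq W$ intersect, so we can apply Lemma \ref{lem:class}
to $G$ with $\rho \in Q \cap Q'$ and $j = k-1$. This gives one set $L$ of at
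most $3k-3$ leaves for which both $Q \cup L$ and $Q' \cup L$ are disentangling.
Both must equal $X$, whence $X = (Q \cap Q') \cup L$. As
$\#(Q \cap Q') \leq 3$, this contradicts $\#X > 3k$.
\end{proof}

The matching lower bounds come from the parity construction of Humphries
\cite{Humphries2008}, whose rooted version is given in \cite{Sullivant2012}.

\begin{proof}[Proof that $RD(r) \geq 3k$, and that $D(r) \geq 3k$ for $r \geq 2$]
Fix a rooted binary tree with leaves $1, \ldots, k$. For
$\epsilon \in \{0,1\}^k$, obtain $T_\epsilon$ by replacing each leaf $i$ with
the rooted triple $a_i|b_ic_i$ if $\epsilon_i = 0$, and with $b_i|a_ic_i$ if
$\epsilon_i = 1$. These are $2^k$ distinct trees on $3k$ leaves. Put
$T_\epsilon$ in $S_1$ or $S_2$ according to the parity of $\sum_i \epsilon_i$.
Switching $\epsilon_i$ is a bijection from $S_1$ to $S_2$, and has no effect
once any of $a_i, b_i, c_i$ is deleted. So no proper subset of the leaves
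disentangles the lists. This remains true after both are padded to length $r$
with $r - 2^{k-1}$ copies of one fixed tree, and so $RD(r) \geq 3k$.

If $k \geq 2$, the trees stay distinct when their roots are suppressed, since
the quartet on $\{a_i, b_i, c_i, a_j\}$ with $j \neq i$ determines
$\epsilon_i$. The same lists then show that $D(r) \geq 3k$.
\end{proof}

\end{document}
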